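# Derived equivalences of skew-gentle algebras via chords of a circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amiot and Brüstle classified skew-gentle algebras up to two kinds of derived equivalence, in terms of orbifolds with line fields. We give a short direct proof of both theorems. It uses neither the corresponding theorem for gentle algebras nor the theory of string and band complexes. An invariant tilting complex lifts to the universal cover because it is rigid. There every complex is a sum of chords of a circle, and one $2\times2$ matrix computes all morphisms.

## 1. The theorem

Let $k$ be a field of characteristic different from $2$. Modules are left modules. Paths and maps are composed from left to right.

### Algebras

A *skew-gentle triple* $(Q,I,\mathrm{Sp})$ consists of a connected quiver $Q$, a set $I$ of paths of length two, and a set $\mathrm{Sp}$ of *special* loops, such that the relations $I\sqcup\{s^2:s\in \mathrm{Sp}\}$ define a finite-dimensional gentle algebra. Its algebra is
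$$A=kQ/(I,\ s^2-1: s\in\mathrm{Sp}).$$
The usual idempotent loops are the $(1+s)/2$. A vertex is *special* if it carries a special loop. All other vertices and arrows are *ordinary*. At a special vertex at most one ordinary arrow $a$ ends and at most one ordinary arrow $b$ starts. If both exist, then $ab\in I$.

A *parity* on $A$ is a $\mathbb Z_2$-grading given by degrees of arrows, with all special loops odd. In the *natural parity* the ordinary arrows are even. The corresponding involution $\chi$ is the $\mathbb Z_2$-action of [AB].

A complex $T\in K^b(\operatorname{proj}A)$ is *tilting* if it generates $K^b(\operatorname{proj}A)$ as a thick subcategory and $\operatorname{Hom}(T,T[n])=0$ for $n\ne0$. It is *invariant* if it is equipped with an isomorphism $\iota:T^\chi\to T$ such that $\iota^\chi\iota=1$. Then $\mathbb Z_2$ acts on $\operatorname{End}T$. We call $A$ and $A'$ *$\mathbb Z_2$-derived equivalent* if $A'\cong\operatorname{End}T$ equivariantly for some invariant tilting complex $T$.

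### Orbifolds

We recall the model of [AB, OPS] in dual form. Let $S$ be a compact connected oriented surface with a finite nonempty set $M\subset\partial S$ of marked points and a finite set $X$ of interior cone points of order two. Our marked points are the green points of [AB], and we replace punctures by unmarked boundary circles. Diffeomorphisms preserve the orientation, marked points and cone points.

A *spine* is an embedded graph $\Gamma$ with vertex set $M\cup X$ onto which $S$ deformation retracts. It meets $\partial S$ only in $M$, transversally, and each cone point is the end of exactly one arc, its *leg*. Spines are dual to the $\times$-dissections of [AB]: shrink the loop dual to each $\times$-arc onto a leg. A spine determines three things.

**A triple, with algebra $A_\Gamma$.** The vertices of $Q$ are the arcs of $\Gamma$, and the legs are the special vertices. There is an ordinary arrow $i\to j$ whenever $j$ immediately follows $i$ counterclockwise at a marked point. A product $ab$ of ordinary arrows lies in $I$ if the middle arc is a leg, or if $a$ and $b$ turn about different ends of it.

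We draw $Q$ as a deformation retract of $S\setminus X$. The vertex of a leg lies just beyond its tip, and its special loop circles the cone point. Summing a parity along closed walks then defines its *class* in $H^1(S\setminus X;\mathbb Z_2)$.

Every triple comes from a spine, and every isomorphism of triples is induced by a diffeomorphism matching the spines. Indeed, the ribbon graph $\Gamma$ is read off from the maximal nonzero paths, and $S$ is its thickening.

**A line field $\eta_\Gamma$ on the orbifold.** It is transverse to $\Gamma$ and tangent to $\partial S$ at $M$. The foliation of [AB], by arcs around the marked points, has this form after a homotopy near $M$.

**A branched double cover.** Cut two copies of $S$ along the legs and glue them crosswise. The monodromy $c_\Gamma$ counts crossings with legs, so it is the class of the natural parity.

**Theorem** (Amiot–Brüstle [AB, Theorems 1.1 and 1.2]). *Let $A$ and $A'$ be the algebras of spines $\Gamma\subset S$ and $\Gamma'\subset S'$.*

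1. *$A$ and $A'$ are $\mathbb Z_2$-derived equivalent if and only if some diffeomorphism of the double covers commutes with the involutions and matches the lifted line fields up to homotopy.*
2. *Some diffeomorphism $S\to S'$ matches $\eta_\Gamma$ and $\eta_{\Gamma'}$ up to homotopy if and only if $A'\cong\operatorname{End}T$ for an invariant tilting complex $T$ over $A$ and $|X|=|X'|$. The condition $|X|=|X'|$ is redundant unless $A'$ is the path algebra of $K_{2,1}$, $K_{1,2}$ or $K_{2,2}$.*

Here $K_{m,n}$ has $m$ sources, $n$ sinks, and one arrow from each source to each sink.

The condition $|X|=|X'|$ is absent from the statement in [AB], but it is needed for these three algebras. Each has one triple with special loops and one without, so $T=A$ would otherwise be a counterexample. This ambiguity of the triple is known [LSV].

### Previous proofs and what is new

For $X=X'=\emptyset$ the theorem is the derived classification of gentle algebras, due to Amiot–Plamondon–Schroll [APS] and Opper [Op], following [HKK, LP].

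The proof in [AB] transfers tilting objects between an algebra and its skew-group algebra, and identifies two skew-group algebras by explicit equivariant isomorphisms. It then makes the description of tilting objects in [APS] equivariant. That description uses the geometric model [OPS], which rests on the classification of indecomposable complexes [BM] and of their morphisms [ALP].

Later work [CK, AP, BSW] constructs derived equivalences from dissections using $A_\infty$ Fukaya categories of orbifolds. I know of no proof other than that of [AB] of the implications from algebra to geometry.

What is new here is the proof, which uses none of these results and includes the gentle case. Lemma 4 replaces the classification of objects, and Lemma 5 replaces that of morphisms. No bands, mutations or higher products occur, and infinite global dimension needs no separate treatment.

Besides elementary surface topology, we use three general facts.

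- **(F1)** Graded modules are the same as modules over the corresponding covering category. A graded module is projective if its underlying module is. See [Gr].
- **(F2)** A quasi-equivalence of dg categories induces an equivalence of their triangulated hulls. The hull of a full subcategory of a pretriangulated dg category is the triangulated subcategory it generates [BK].
- **(F3)** If a set of compact objects of a derived category has zero right orthogonal, it generates all compact objects as a thick subcategory [Ne].

Several ideas are borrowed. Matrix factorizations on cyclically ordered sets come from Dyckerhoff–Kapranov [DK] and Igusa–Todorov [IT]. Noncrossing trees describe exceptional sequences in type $A$ [Ar]. Grading a rigid object by a torus action is a standard device, and Lemma 8 is a version for complexes of the lifting of rigid modules in [PPW]. We prove everything we need from these.

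## 2. The universal cover

Fix $\Gamma\subset S$ and write $A=A_\Gamma$, $\eta=\eta_\Gamma$, $c=c_\Gamma$.

Give $S$ a hyperbolic metric with cone angle $\pi$ at $X$ and strictly convex boundary. In negative orbifold Euler characteristic, add collars to a geodesic boundary. Otherwise use a quotient of a neighbourhood of a point or a geodesic in $\mathbb H^2$.

Then $S=U/\Pi$, where $\Pi$ is the orbifold fundamental group and $U$ is a strictly convex region in the Klein disc. We call the boundary of its closure *the circle*. The preimage $\Omega$ of $M$ lies on the circle, and $\Pi$ acts freely on $\Omega$, preserving the cyclic order. A *chord* is a two-element subset of $\Omega$. Two chords *cross* if they have four distinct, interlacing ends. We regard $c$ as a homomorphism $\Pi\to\mathbb Z_2$. It is nonzero on every half-turn.

**Lemma 1.** *The preimage $\tilde\Delta$ of a spine $\Delta\subset S$ is a $\Pi$-invariant tree of noncrossing chords, with vertex set $\Omega$ and finitely many orbits of edges. Every such tree comes from a spine.*

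Here two lifts of a leg with a common tip form one edge.

*Proof.* The deformation retraction onto $\Delta$ lifts to $U$, so $\tilde\Delta$ is an embedded tree.

Conversely, draw the given tree with straight edges. A half-turn in $\Pi$ fixes a point of the tree, and this point must be its centre. So each cone point is the tip of exactly one leg of the quotient graph. The tree and $U$ are contractible, and $\Pi$ acts freely on the complement of the tree. Hence an equivariant deformation retraction onto the tree can be built cell by cell. It descends to $S$. ∎

Define a $k$-category $\mathcal A_\Delta$ whose objects are the edges of $\tilde\Delta$. Besides the identities, it has one basis morphism $\gamma\to\gamma'$ whenever $\gamma'$ comes after $\gamma$ counterclockwise at a common end. Two such morphisms compose to a basis morphism if they turn about the same vertex, and to zero otherwise. Thus $\mathcal A_\Delta$ has monomial relations and its quiver is a tree.

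Choose representatives $\gamma_i$ of the orbits of edges.

**Lemma 2.** *There is an isomorphism*
$$A_\Delta\cong\bigoplus_{g\in\Pi}\ \bigoplus_{i,j}\mathcal A_\Delta(\gamma_i,g\gamma_j),$$
*where $u\cdot v=u\,g(v)$ for $u$ of degree $g$. In this $\Pi$-grading the arrows are homogeneous, and the degree of a closed walk is conjugate to its homotopy class.*

*Proof.* Lift the drawing of $Q$, with its relations, to $U$. The group $\Pi$ acts freely on the lifted quiver, so the assertion holds with the lifted category in place of $\mathcal A_\Delta$.

An edge over a leg carries two lifted vertices, one on each side, joined by mutually inverse lifts of $s$. Identifying them is an equivariant equivalence. At such an edge, $ab$ arrives and leaves on the same side, so it turns about different ends. The path $asb$ crosses the edge and keeps turning about the same end. So at every edge the relations kill exactly the products that change ends, and the result is $\mathcal A_\Delta$. ∎

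For $\Gamma$ itself we choose the $\gamma_i$ along a lift of a spanning tree of $Q$. Applying $c$ to the $\Pi$-grading of $A$ then gives the natural parity.

### Winding numbers

Lift $\eta$ to $U$ and measure angles in half-turns. Join distinct points $x,y\in\Omega$ by a simple arc in $U$ transverse to the boundary. Let $\varphi$ be a continuous choice of the angle from $\eta$ to its tangent line, and put
$$w(x,y)=\lfloor\varphi(y)\rfloor-\lfloor\varphi(x)\rfloor .$$
All such arcs are isotopic, and $\varphi$ is never an integer at an end. So $w$ is well defined. It is antisymmetric and $\Pi$-invariant, and it vanishes on the edges of $\tilde\Gamma$.

Going counterclockwise round an inscribed $n$-gon, the tangent makes two half-turns relative to $\eta$. At each corner it passes the boundary direction, which is $\eta$, exactly once. Therefore
$$w(x_1,x_2)+\dots+w(x_n,x_1)=2-n\qquad(n\ge3).\tag{1}$$

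**Lemma 3.** *For a spine $\Delta\subset S$, we have $\eta_\Delta\simeq\eta$ if and only if there is a $\Pi$-invariant function $f:\Omega\to\mathbb Z$ with*
$$w(x,y)=f(y)-f(x)\quad\text{for every edge }\{x,y\}\text{ of }\tilde\Delta.\tag{2}$$
*Moreover, for orbifold line fields, homotopy on the orbifold, on $S\setminus X$ and on the double cover are equivalent.*

*Proof.* Let $\theta:U\to\mathbb R$ be a continuous choice of the angle from one invariant line field to another. The integer $\theta(gu)-\theta(u)$ does not depend on $u$, and defines a homomorphism $\Pi\to\mathbb Z$. Any of the three kinds of homotopy makes it vanish on a subgroup of finite index, hence on $\Pi$. If it vanishes, scaling $\theta$ to zero gives an invariant homotopy.

For the angle from $\eta$ to $\eta_\Delta$, the function $\theta|_\Omega$ is integer-valued. It solves (2), because the edges of $\tilde\Delta$ are transverse to $\eta_\Delta$. Since $\tilde\Delta$ is connected, it is the only solution up to a constant. It is invariant exactly when the homomorphism vanishes. ∎

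## 3. The category of chords

Let $[x,y]$ be the closed counterclockwise arc from $x$ to $y$, with $[x,x]=\{x\}$. Let $p_{xy}$ be the path along it, and let $t$ denote a full turn. Concatenation gives
$$p_{xy}p_{yz}=\begin{cases}p_{xz}&\text{if }y\in[x,z],\\ t\,p_{xz}&\text{otherwise.}\end{cases}$$
Consider the $k$-category with objects $\Omega$ and morphism spaces $k[t]\,p_{xy}$. By (1) and antisymmetry, it is graded by
$$\deg t=2,\qquad \deg p_{xx}=0,\qquad \deg p_{xy}=1+w(x,y)\quad(x\neq y).$$
Adjoin shifts $x[m]$ and finite direct sums. Viewing a path as a map $x[m]\to y[n]$ adds $m-n$ to its degree.

A *matrix factorization* is such a sum $Y$ with an endomorphism $d$ of degree $1$ satisfying $d^2=t$. With the differential $\partial u=du-(-1)^{|u|}ud$ and the usual shifts and cones, these form a pretriangulated dg category on which $\Pi$ acts. Let $\mathcal T$ be its homotopy category. A *graded chord* is an object
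$$E_{xy}=\big(x[m]\oplus y[n],\ p_{xy}+p_{yx}\big),\qquad x\ne y,\quad n-m=w(x,y).$$

**Lemma 4.** *Every $Y\in\mathcal T$ is isomorphic to a direct sum of graded chords whose ends occur in $Y$.*

*Proof.* By homogeneity, each entry of $d$ is a multiple of a single path. Let $p:x[m]\to y[n]$ be a shortest nonzero entry. It is off the diagonal, since endomorphisms of $x[m]$ have even degree. Let $\alpha$ be the inclusion of its source and $\beta$ the projection onto its target, so $\alpha d\beta=p$ and $\alpha\beta=0$.

By minimality we can write $\alpha d=p\alpha'$ and $d\beta=\beta'p$. Put $q=\alpha'd\beta'$. Using $d^2=t$ and cancelling $p$ gives
$$\alpha\beta'=1,\quad \alpha'\beta=1,\quad \alpha'\beta'=0,\quad pq=t,\quad qp=t,\quad \alpha'd=q\alpha,\quad d\beta'=\beta q .$$
So $(\alpha,\alpha')$ and $(\beta',\beta)$ exhibit $(x[m]\oplus y[n],\,p+q)$ as a direct summand of $Y$. As $(\alpha,\alpha')$ is unitriangular on the two chosen summands, the complement is a matrix factorization on the remaining ones.

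If $x\neq y$, the piece split off is a graded chord after rescaling. If $x=y$, then $p$ or $q$ is a nonzero scalar and the piece is contractible. Now induct. ∎

**Lemma 5.** *The graded morphism spaces between graded chords are as follows.*

- *(a) $\operatorname{Hom}^*(E,E)=k$.*
- *(b) If the chords neither cross nor share an end, there are no morphisms.*
- *(c) If $x,y,z$ are distinct and in counterclockwise order, then $\operatorname{Hom}^*(E_{xz},E_{xy})=0$, and $\operatorname{Hom}^*(E_{xy},E_{xz})$ has basis $1_x+(-1)^rp_{yz}$. Its degree $r$ is the difference of the two shifts at $x$.*
- *(d) If the chords cross, the spaces in both directions are one-dimensional, and their degrees add up to $1$.*

*Proof.* The complex of maps $E_{xy}\to E_{x'y'}$ is $L\oplus L'$, where $L$ is free over $k[t]$ on $p_{xx'},p_{yy'}$ and $L'$ is free on $p_{xy'},p_{yx'}$. The differential exchanges $L$ and $L'$. Since $\partial p_{xy}=t\cdot1_{E_{xy}}$, the cohomology is killed by $t$. So both maps $L\rightleftarrows L'$ are nonzero, and each has rank one.

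The cycles in $L$ therefore form a rank-one direct summand. The cohomology at $L$ is $k[t]/(h)$, where $h$ is the greatest common divisor of the matrix entries of $L'\to L$. That map is
$$\partial p_{xy'}=p_{yx}p_{xy'}\pm p_{xy'}p_{y'x'},\qquad \partial p_{yx'}=p_{xy}p_{yx'}\pm p_{yx'}p_{x'y'} .$$
Each of its four entries is $\pm1$ or $\pm t$. All four are $\pm t$ exactly when $x,x'\notin[y,y']$ and $y,y'\notin[x,x']$.

So the cohomology at $L$ is $k$ if the arcs $[x,x']$ and $[y,y']$ are disjoint, and zero otherwise. In the first case it is spanned by the cycle $p_{xx'}+(-1)^rp_{yy'}$, where $r$ is its degree. The same holds at $L'$ with $x'$ and $y'$ exchanged.

This gives (a)–(c) and the dimensions in (d). If $x,x',y,y'$ are in counterclockwise order, the two degrees in (d) add up to that of $p_{xx'}p_{x'y}=p_{xy}$. This is an entry of $d$, so it has degree $1$. ∎

In particular, $\mathcal T$ is Krull–Schmidt, and different chords give non-isomorphic objects.

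**Lemma 6.** *A set of noncrossing graded chords generates $\mathcal T$ as a thick subcategory if and only if it forms a connected graph on the vertex set $\Omega$. In that case shifts and cones suffice.*

*Proof.* Shift the map in Lemma 5(c) to degree zero. Its cone has a scalar entry between the two copies of $x$. Splitting this off as in Lemma 4 leaves a graded chord $E_{yz}$. By induction along paths, a connected graph generates every chord, hence all of $\mathcal T$.

Conversely, for each component $C$ of the graph, the sums of graded chords with both ends in $C$ form a thick subcategory $\mathcal T_C$, by Lemma 4. A chord of $C$ cannot cross a chord of another component, since the paths joining their ends in the graph would then meet. By Lemma 5(b), the $\mathcal T_C$ are mutually orthogonal. So their sum is thick, and it contains no chord joining two components. ∎

Let $\Delta$ be a spine and $f$ an invariant solution of (2). For each edge $\gamma=\{x,y\}$ of $\tilde\Delta$, let $E_\gamma$ be the graded chord on $x[f(x)]\oplus y[f(y)]$. Then $gE_\gamma=E_{g\gamma}$, and:

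> $(*)$ The $E_\gamma$ have no morphisms of nonzero degree. They form a full subcategory of $\mathcal T$ that is equivariantly isomorphic to $\mathcal A_\Delta$.

Indeed, Lemma 5 gives the morphism spaces, with a basis permuted by $\Pi$. Turning about one vertex, $(1_x+p_{yz})(1_x+p_{zv})=1_x+p_{yv}$. A composite that turns about two different vertices joins disjoint edges of the tree, so it is zero.

**Proposition 7.** *$\mathcal T$ is $\Pi$-equivariantly equivalent to the homotopy category of bounded complexes of finitely generated $\Pi$-graded projective $A$-modules. Forgetting the grading gives a functor $F:\mathcal T\to K^b(\operatorname{proj}A)$ with*
$$\operatorname{Hom}(FY,FZ)=\bigoplus_{g\in\Pi}\mathcal T(Y,gZ),\tag{3}$$
*compatibly with composition. The object $FY$ generates $K^b(\operatorname{proj}A)$ if and only if the translates $gY$ generate $\mathcal T$.*

*Proof.* Take $\Delta=\Gamma$ and $f=0$, and let $\mathcal B$ be the full dg subcategory on the $E_\gamma$. By $(*)$, truncation gives equivariant quasi-equivalences
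$$\mathcal B\longleftarrow\tau_{\le0}\mathcal B\longrightarrow\mathcal A_\Gamma .$$
Apply (F2). The hull of $\mathcal B$ is $\mathcal T$, by Lemma 6. The hull of $\mathcal A_\Gamma$ is the stated homotopy category, by Lemma 2 and (F1). Formula (3) is the decomposition of a map into its homogeneous parts.

If the $gY$ generate $\mathcal T$, then $FY$ generates $A$. Conversely, suppose that $FY$ generates $A$. Let $N$ be any complex of $\Pi$-graded modules that is right orthogonal to all shifts of all $gY$. The decomposition (3) also holds for maps to $N$. So $N$ is right orthogonal to all shifts of $FY$, hence of $A$, and is acyclic. Now apply (F3). ∎

## 4. Invariant tilting complexes are spines

**Lemma 8.** *Let $k$ be algebraically closed and uncountable. Let $\Lambda$ be a finite-dimensional algebra given by a connected quiver with monomial relations. Every $T\in K^b(\operatorname{proj}\Lambda)$ with $\operatorname{Hom}(T,T[1])=0$ lifts to a complex of projectives over the universal cover of the quiver.*

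*Proof.* Let the *support* of $T$ be the full subquiver on the vertices where some term of $T$, viewed as a representation, is nonzero. If the support is a forest, we lift each of its components and are done.

Otherwise choose an arrow on an unoriented cycle of the support. Give it degree $1$, and give all other arrows degree $0$. We claim that $T$ is $\mathbb Z$-gradable.

Fix the terms of $T$ and consider the variety of differentials on them. Its tangent vectors at $d_T$ are chain maps $T\to T[1]$. The null-homotopic ones are tangent to the orbit of $d_T$ under termwise automorphisms. By the hypothesis, this orbit is therefore open.

So multiplying the chosen arrow by $\lambda\in k^*$ gives a complex isomorphic to $T$, for all but finitely many $\lambda$. Choose such a $\lambda$ of infinite order. We obtain a $k$-linear chain automorphism $\psi$ of $T$ with
$$\psi(bv)=\lambda^{\deg b}\,b\,\psi(v)\qquad\text{for all paths }b\text{ and all }v\in T.$$
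Choose a function $\nu:k^*\to\mathbb Z$ with $\nu(\lambda\mu)=\nu(\mu)+1$. Placing the generalized $\mu$-eigenspace of $\psi$ in degree $\nu(\mu)$ proves the claim.

By (F1), $T$ lifts to a connected $\mathbb Z$-cover in which the chosen cycle does not close up. The lift $T'$ again satisfies $\operatorname{Hom}(T',T'[1])=0$, because this space is a summand of $\operatorname{Hom}(T,T[1])$. Since $T'$ is finite-dimensional, the argument can be repeated on the cover.

The support of $T'$ maps onto the vertices of the support of $T$. If this map is bijective on vertices, then it is injective on arrows and misses an arrow of the cycle. So each step either increases the number of vertices, or keeps it and decreases the number of arrows. The number of vertices is at most $\dim_kT$, which does not change. Hence we reach a forest. ∎

From now on, *graded* means $\mathbb Z_2$-graded for the natural parity of $A$, when applied to $A$-modules. A graded complex is invariant, with $\iota$ acting by $+1$ on the even part and $-1$ on the odd part.

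Conversely, every invariant complex $(T,\iota)$ is isomorphic to one of this form. To see this, note that the morphisms in the graded homotopy category are exactly the morphisms that commute with $\iota$, since $2$ is invertible. The swap on $T\oplus T^\chi$ is a strict involution, so its eigenspaces grade that complex. The maps $(1,\iota^{-1})$ and $\frac12(1,\iota)$ make $T$ an equivariant retract of it, and idempotents split in the graded homotopy category.

So we may work with graded complexes. The action on $\operatorname{End}T$ becomes its grading.

**Proposition 9.**

- *(a) Let $\Delta\subset S$ be a spine with $\eta_\Delta\simeq\eta$. Then $A_\Delta$, with any parity of class $c$, is the endomorphism algebra of a graded tilting complex over $A$.*
- *(b) Let $k$ be algebraically closed and uncountable. If $T$ is a graded tilting complex over $A$ and $\operatorname{End}T$ is basic, then the graded algebra $\operatorname{End}T$ has the form described in (a).*

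*Proof.* (a) Choose $f$ as in Lemma 3. Put $T=\bigoplus_iFE_{\gamma_i}$, where the $\gamma_i$ represent the orbits of edges of $\tilde\Delta$. By $(*)$, Lemma 6 and Proposition 7, $T$ is tilting. By (3) and Lemma 2, $\operatorname{End}T\cong A_\Delta$.

Applying $c$ to the $\Pi$-grading makes $T$ graded, and gives $A_\Delta$ a parity of class $c$. Any other parity of that class differs from this one by a coboundary. It is obtained by reversing the parity of some of the summands $FE_{\gamma_i}$.

(b) The subgroup $\Pi_0=\ker c$ contains no half-turns, so it acts freely on the quiver of $\mathcal A_\Gamma$, which is a tree. Thus $\mathcal A_\Gamma/\Pi_0$ is a monomial algebra with universal cover $\mathcal A_\Gamma$. Its modules are the $\Pi/\Pi_0$-graded $A$-modules.

By Lemma 8, the grading of $T$ refines to a $\Pi$-grading. (If $c=0$, apply the lemma to the even and odd parts separately.) By Proposition 7 and Lemma 4,
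$$T\cong\bigoplus_iFE_i$$
for finitely many graded chords $E_i$, up to reversing the parity of summands.

By (3), the objects $gE_i$ have no morphisms of nonzero degree between them. Consider the invariant graph on $\Omega$ formed by their underlying chords.

- No two chords cross, by Lemma 5(d).
- The graph is connected, by Proposition 7 and Lemma 6.
- All the $gE_i$ ending at $x$ have the same shift $f(x)$ there, by Lemma 5(a) and (c). This $f$ is invariant and satisfies (2).
- There is no cycle. A cycle would be an inscribed polygon, and (2) would make the left side of (1) zero.

By Lemmas 1 and 3, the graph is $\tilde\Delta$ for a spine $\Delta$ with $\eta_\Delta\simeq\eta$. Since $\operatorname{End}T$ is basic, the $E_i$ lie in different orbits. So $T$ is one of the complexes constructed in (a). ∎

## 5. Recovering the triple

It remains to pass from an isomorphism of algebras to an isomorphism of triples.

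**Lemma 10.** *Let $\phi:B\to B'$ be an isomorphism between the algebras of two skew-gentle triples.*

- *(a) If $\phi$ preserves given parities, then some isomorphism of the triples matches the classes of these parities.*
- *(b) The triples are isomorphic, unless $B$ is the path algebra of $K_{2,1}$, $K_{1,2}$ or $K_{2,2}$ and the numbers of special loops differ.*

*Proof.* The paths avoiding $I$ and the squares $s^2$ form a basis of $B$. Counting ordinary arrows gives a grading $B=R\oplus V\oplus V^2\oplus\cdots$. Here $R=\prod_iR_i$, with $R_i=k$ at ordinary vertices and $R_i=k[s]/(s^2-1)$ at special ones. The positive part is the radical $J$. Passing to the associated graded map, we may assume that $\phi$ preserves this grading.

*Step 1. If $\phi$ maps each factor $R_i$ onto a factor $R'_{i'}$, then the triples are isomorphic.*

There is a bijection $a\mapsto a'$ of ordinary arrows, compatible with $i\mapsto i'$, such that some path $s^\mu a's^\nu$ occurs in $\phi(a)$. The exponents are $0$ or $1$, and are $0$ at ordinary vertices. For arrows between two ordinary vertices, choose a nonzero term in the determinant of $\phi$. Any other ordered pair of vertices has at most one ordinary arrow.

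Let $ab\in I$. If the middle vertex is special, then $a'b'\in I'$ automatically. If it is ordinary and $a'b'\notin I'$, then some basis path $s^\mu a'b's^\nu$ arises exactly once in the expansion of $\phi(a)\phi(b)=0$, which is impossible. So $I$ injects into $I'$. By symmetry $|I|=|I'|$, and we have an isomorphism of triples.

*Step 2. Proof of (a).*

The even part of $R$ is spanned by the vertices, so Step 1 applies. Let $a$ enter and $b$ leave a special vertex $j$. Suppose that $s^\kappa a's^\mu$ occurs in $\phi(a)$ and $s^\nu b's^\lambda$ occurs in $\phi(b)$, with $\mu\ne\nu$.

Their product is the basis path $s^\kappa a'sb's^\lambda$. It has just one other factorization of this kind, whose first factor $s^\kappa a's^\nu$ has the wrong parity to occur in $\phi(a)$. This contradicts $\phi(ab)=0$.

So the exponents adjacent to $j$ have a common value $n_j$. Put $n_j=0$ at ordinary vertices. For every arrow $a:i\to j$, the parities of $a$ and $a'$ differ by $n_i+n_j$, which is a coboundary.

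*Step 3. Proof of (b).*

Call distinct primitive idempotents $u,v\in R$ *twins* if one of the following holds:

1. $VuV=VvV\neq0$;
2. $Ju=Jv=0$, and $uJ\cong vJ$ as right modules;
3. $uJ=vJ=0$, and $Ju\cong Jv$ as left modules.

The map $\phi$ preserves twins. The idempotents $(1\pm s)/2$ at a special vertex are twins. Indeed, if both $a$ and $b$ exist, then $a(1\pm s)b=\pm asb$ gives condition 1. If $a$ is absent, then $uJ$ and $vJ$ are both isomorphic to $bB$, or both zero. The case where $b$ is absent is dual.

Suppose that twins $u,v$ lie at different vertices $i,j$. Condition 1 cannot hold, since its two sides involve different basis paths. By duality assume condition 2, so no ordinary arrow enters $i$ or $j$.

Since $uV\cong vV$, each ordinary arrow $a_1:i\to l$ has a companion $a_2:j\to l$, and conversely. If an arrow $b$ left $l$, exactly one of $a_1b$ and $a_2b$ would vanish. Then $b$ would annihilate exactly one of the isomorphic modules $uJ/uJ^3$ and $vJ/vJ^3$. So $l$ is an ordinary sink.

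By connectedness, $Q$ consists of $i$, $j$ and one or two such sinks. If there are two, then $i$ and $j$ are ordinary. Hence $B$ is the path algebra of $K_{n,1}$ with $2\le n\le4$, or of $K_{2,2}$.

For all algebras other than these and their opposites, the twins are exactly the pairs at special vertices, and Step 1 applies. A triple for $K_{n,1}$ is determined by its number $r$ of special sources. The sink receives at most two arrows, so $n-2\le r\le n/2$, which determines $r$ when $n=3,4$. A triple for $K_{2,2}$ either has no special vertex or has a single ordinary arrow joining two special vertices. The opposite algebras are treated in the same way. ∎

## 6. Proof of the theorem

By covering space theory and Lemma 3, the geometric condition in part 1 says that some diffeomorphism $S\to S'$ matches the line fields up to homotopy and carries $c_\Gamma$ to $c_{\Gamma'}$.

Suppose that a diffeomorphism $S\to S'$ matches the line fields, and let $\Delta$ be the preimage of $\Gamma'$. Then $|X|=|X'|$, and Proposition 9(a) gives an invariant tilting complex with endomorphism algebra $A_\Delta\cong A'$. If the diffeomorphism also carries $c_\Gamma$ to $c_{\Gamma'}$, then the natural parity of $A_\Delta$ has class $c_\Gamma$. Choosing this parity makes the isomorphism equivariant.

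Conversely, let $T$ be an invariant tilting complex with $\operatorname{End}T\cong A'$. This hypothesis, with or without equivariance, survives extension of the field, and the conclusions do not involve the field. So we may assume that $k$ is algebraically closed and uncountable.

The algebra $A'$ is basic. Proposition 9(b) therefore gives a spine $\Delta\subset S$ with $\eta_\Delta\simeq\eta_\Gamma$ and $A_\Delta\cong A'$. The triple of $\Delta$ has $|X|$ special loops.

In part 2, Lemma 10(b) gives an isomorphism between the triples of $\Delta$ and $\Gamma'$. It requires $|X|=|X'|$ only for the three listed algebras. This isomorphism is induced by a diffeomorphism $S\to S'$ carrying $\Delta$ to $\Gamma'$. That diffeomorphism carries $\eta_\Gamma\simeq\eta_\Delta$ to $\eta_{\Gamma'}$ up to homotopy.

In part 1, the isomorphism $A_\Delta\cong A'$ carries a parity of class $c_\Gamma$ to the natural parity. Using Lemma 10(a) instead, we obtain such a diffeomorphism that also carries $c_\Gamma$ to $c_{\Gamma'}$. ∎

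## References

- [AB] C. Amiot, T. Brüstle, *Derived equivalences between skew-gentle algebras using orbifolds*, Doc. Math. 27 (2022). Statements are quoted from arXiv:1912.04367.
- [ALP] K. Arnesen, R. Laking, D. Pauksztello, *Morphisms between indecomposable complexes in the bounded derived category of a gentle algebra*, J. Algebra 467 (2016).
- [AP] C. Amiot, P.-G. Plamondon, *Skew-group $A_\infty$-categories as Fukaya categories of orbifolds*, arXiv:2405.15466.
- [APS] C. Amiot, P.-G. Plamondon, S. Schroll, *A complete derived invariant for gentle algebras via winding numbers and Arf invariants*, Selecta Math. 29 (2023).
- [Ar] T. Araya, *Exceptional sequences over path algebras of type $A_n$ and non-crossing spanning trees*, Algebr. Represent. Theory 16 (2013).
- [BK] A. Bondal, M. Kapranov, *Enhanced triangulated categories*, Math. USSR-Sb. 70 (1991).
- [BM] V. Bekkert, H. Merklen, *Indecomposables in derived categories of gentle algebras*, Algebr. Represent. Theory 6 (2003).
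- [BSW] S. Barmeier, S. Schroll, Z. Wang, *Partially wrapped Fukaya categories of orbifold surfaces*, arXiv:2407.16358.
- [CK] C.-H. Cho, K. Kim, *Topological Fukaya category of tagged arcs*, arXiv:2404.10294.
- [DK] T. Dyckerhoff, M. Kapranov, *Triangulated surfaces in triangulated categories*, J. Eur. Math. Soc. 20 (2018).
- [Gr] E. Green, *Graphs with relations, coverings and group-graded algebras*, Trans. Amer. Math. Soc. 279 (1983).
- [HKK] F. Haiden, L. Katzarkov, M. Kontsevich, *Flat surfaces and stability structures*, Publ. Math. IHÉS 126 (2017).
- [IT] K. Igusa, G. Todorov, *Cluster categories coming from cyclic posets*, Comm. Algebra 43 (2015).
- [LP] Y. Lekili, A. Polishchuk, *Derived equivalences of gentle algebras via Fukaya categories*, Math. Ann. 376 (2020).
- [LSV] D. Labardini-Fragoso, S. Schroll, Y. Valdivieso, *Derived categories of skew-gentle algebras and orbifolds*, Glasg. Math. J. 64 (2022).
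- [Ne] A. Neeman, *The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel*, Ann. Sci. École Norm. Sup. 25 (1992).
- [Op] S. Opper, *On auto-equivalences and complete derived invariants of gentle algebras*, arXiv:1904.04859.
- [OPS] S. Opper, P.-G. Plamondon, S. Schroll, *A geometric model for the derived category of gentle algebras*, arXiv:1801.09659.
- [PPW] C. Paquette, D. Prasad, D. Wehlau, *Galois coverings, $\tau$-rigidity and mutations*, arXiv:2410.21592.
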